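# Near-Linear-Time Extension of Partially Directed Causal Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The extension problem asks for an orientation of the undirected edges of a partially directed acyclic graph (PDAG) that creates neither a cycle nor a new v-structure. A linear-time solution was conjectured in 1992. The best known algorithm is cubic, and a conditional lower bound says that no combinatorial algorithm can *decide* substantially faster whether an extension exists. We show that *finding* one is much easier: every extendable PDAG with $n$ vertices and $m$ edges can be extended in expected time $O(n+m\log^3 n)$. We deduce that deciding extendability is equivalent to triangle detection, and that maximal orientation with background knowledge is equivalent to Boolean matrix multiplication.

## 1 Introduction

Observational data rarely determine the direction of every causal relation. Discovery methods such as PC (Spirtes et al., 2000) and GES (Chickering, 2002) therefore work with graphs in which some edges are undirected. To fit a model, or to find out which further directions are implied, one often needs a directed acyclic graph (DAG) that such a graph represents.

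Computing this DAG is known as the extension problem. Dor and Tarsi (1992) solved it in time $O(n^4)$ and conjectured that linear time is possible. Wienöbst et al. (2021) reached $O(n^3)$. They also showed that the problem is at least as hard as triangle detection, which conditionally refutes the conjecture.

That lower bound concerns algorithms that must also report when no extension exists. Existence is often known beforehand, for instance when the input consists of the skeleton and v-structures of a DAG together with correct background knowledge. No better worst-case bound was known for such inputs.

This paper proves the conjecture for them, up to logarithmic factors and the use of randomness. More precisely:

- We extend any extendable PDAG in expected time $O(n+m\log^3 n)$, without matrix multiplication. The same bound holds for computing its completed PDAG (CPDAG), which is the last phase of PC.
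- We reduce extendability to a single triangle detection, so the known lower bound is tight. We also decide it deterministically in matrix multiplication time.
- We characterize the directions implied by background knowledge, and show that computing them is equivalent to Boolean matrix multiplication.

Section 2 reviews earlier work and Section 3 fixes the setting. Section 4 gives the near-linear algorithm. Section 5 treats extendability and maximal orientation, and Section 6 concludes. Full proofs are in the Supplementary Material.

**Running Example.** We use the PDAG on $\{a,b,c,d,e,f\}$ with arcs $b\to d$, $c\to d$, $b\to e$ and undirected edges
$$a-b,\quad a-c,\quad a-d,\quad a-e,\quad d-e,\quad d-f,\quad e-f.$$
Its only v-structure is $b\to d\leftarrow c$.

## 2 State of the Art

Verma and Pearl (1992) introduced the extension problem and solved it in time $O(n^4m)$. The algorithm of Dor and Tarsi (1992) repeatedly deletes a vertex that can serve as a sink. Wienöbst et al. (2021) implemented this elimination in time $O(n+\delta m)$, where $\delta$ is the degeneracy of the skeleton. This is cubic on dense graphs and is, to our knowledge, the best previous bound. Luttermann et al. (2023) gave a simpler cubic algorithm. Our bound improves on $O(n+\delta m)$ as soon as $\delta$ grows faster than $\log^3 n$.

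Linear time is known for special inputs. These include undirected graphs and CPDAGs, through maximum cardinality search (Tarjan and Yannakakis, 1984), graphs that are already maximally oriented (Wienöbst et al., 2021), and graphs obtained from a CPDAG by one GES operator (Schauer and Wienöbst, 2024).

The directions shared by all extensions are given by the rules of Meek (1995). The fastest general methods first find an extension and then derive these directions from it (Chickering, 1995; Wienöbst et al., 2021). They take cubic time, with or without background knowledge.

Our algorithm draws on several existing ideas. Its last step is the Dor–Tarsi elimination, run with counters as in Wienöbst et al. (2021), but with a counter that can be updated in constant time per edge. Splitting a graph along the descendants of a random pivot appears in Fleischer et al. (2000). Working on unions of vertex blocks is common in triangle counting (Suri and Vassilvitskii, 2011). A similar gap between finding and verifying is known for transitive orientations (McConnell and Spinrad, 1999).

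## 3 Context

### 3.1 Notations and Basic Notions

A *PDAG* $G$ is a simple graph on a vertex set $V$ whose edges are arcs $u\to v$ or undirected edges $u-v$, and which has no directed cycle. It has $n$ vertices and $m$ edges. Adjacency, neighbors, cliques and triangles refer to the *skeleton*, in which directions are ignored. We write $\mathrm{Pa}(v)$ and $\mathrm{Ch}(v)$ for the parents and children of $v$ in $G$, and call $u$ a *sibling* of $v$ if $u-v$. A *v-structure* $(b,d,c)$ consists of arcs $b\to d\leftarrow c$ with $b,c$ distinct and non-adjacent.

**Definition 1 (Extension).** An *extension* of $G$ is a DAG $D$ that is obtained by directing the undirected edges of $G$ and has the same v-structures as $G$. If there is one, $G$ is *extendable*.

For an acyclic orientation $D$ containing the arcs of $G$, the condition on v-structures reads:

> **(C)** If $u-v$ in $G$ and $u\to v$ in $D$, then $u$ is adjacent to every other parent of $v$ in $D$.

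An extension of $G$ restricts to an extension of every induced subgraph $G[W]$.

### 3.2 Chordal Graphs and Equivalence Classes

An order of the vertices is *perfect* if the earlier neighbors of each vertex form a clique. Every topological order of a DAG without v-structures is perfect.

The *class* of a DAG consists of the DAGs with the same skeleton and v-structures. Its *CPDAG* keeps the arcs common to the class and leaves the other edges undirected. We use three published results.

- **(F1)** If a graph has a perfect order, one can be found in linear time (Tarjan and Yannakakis, 1984).
- **(F2)** The CPDAG of a given DAG can be computed in linear time (Chickering, 1995).
- **(F3)** The components formed by the undirected edges of a CPDAG are induced subgraphs of it. The members of the class are obtained exactly by orienting each component acyclically and without v-structures (Andersson et al., 1997).

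### 3.3 Problem Setup

**Problem 1 (Extension).** Given an extendable PDAG, find an extension.

**Problem 2 (Extendability).** Given a PDAG, decide whether it is extendable.

**Problem 3 (Maximal orientation).** Given an extendable PDAG, find the arcs common to all its extensions.

We use the word RAM with $\Theta(\log n)$-bit words. After expected linear preprocessing, the edge between two given vertices can be looked up in constant time (Fredman et al., 1984). Isolated vertices are discarded, so we may assume $3\le n\le 2m$. We write $\omega$ for any constant such that $n\times n$ matrices of $O(\log n)$-bit integers can be multiplied in time $O(n^\omega)$.

## 4 Extension in Near-Linear Time

We split $V$ into an ordered list of parts, none of which contains a v-structure. Section 4.1 shows that such a list yields an extension, and Section 4.2 computes it. The proofs are in Appendix A.

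### 4.1 A Sufficient Condition Based on Ordered Partitions

**Definition 2 (Free triangle).** A triangle of $G$ is *free* if none of its vertices is the head of two arcs of the triangle. We write $\sigma(v)$ for the number of free triangles containing $v$.

**Lemma 1 (Elimination by counting).** Let $G$ be a PDAG.

1. Given $\sigma(v)$ for all $v$, one can find an extension, or report that there is none, in time $O(n+m)$.
2. If $G$ is extendable and has no v-structure, an extension can be found in time $O(n+m)$.

For the rest of this section, $G$ is extendable. We fix an extension $D$ and a topological order of $D$. Both are unknown to the algorithm and serve only in the analysis.

**Definition 3 (Compatible partition).** An ordered partition $(W_1,\dots,W_k)$ of $V$ is *compatible* if $D$ directs every edge between different parts toward the later part. An edge or a v-structure is *internal* if its vertices lie in one part.

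**Proposition 1.** Given a compatible partition with no internal v-structure, an extension of $G$ can be found in time $O(n+m)$.

The parts cannot be oriented arbitrarily, since an arc inside a part may form a v-structure with an arc entering it. The proof avoids this by comparing numbers of neighbors in earlier parts.

**Running Example.** The partition $(\{a,b,c\},\{d,e,f\})$ is compatible. The vertices $d,e,f$ have $3$, $2$ and $0$ neighbors in the first part, which forces $d\to e$, $d\to f$ and $e\to f$.

### 4.2 An Efficient Way to Refine the Partition

#### 4.2.1 Cutting along a v-structure

Let $T=(b,d,c)$ be a v-structure inside a part $W$. Let $Z$ be the connected component of $d$ in the skeleton induced on
$$\{x\in W : b\to x\leftarrow c \text{ in } G\}.$$
Let $M(T)$ be the set of descendants of $Z$ in $D[W]$, including $Z$ itself. *Cutting along $T$* replaces $W$ by the consecutive parts $W\setminus M(T)$ and $M(T)$. This preserves compatibility and separates $d$ from $b$ and $c$.

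Although $M(T)$ is defined through $D$, it is the same for all extensions, and a local search finds it.

> **Algorithm 1: Computation of $M(T)$**
>
> 1. Find $Z$ by a search from $d$. Mark its vertices and give each of them the two *guards* $b$ and $c$.
> 2. Scan every marked vertex $x$ once. Mark an unmarked neighbor $y\in W$ of $x$, with the single guard $x$, if either
>    - $x\to y$ in $G$, or
>    - $x-y$ in $G$ and $y$ is non-adjacent to some guard of $x$.
> 3. Return the marked vertices.

**Lemma 2 (One cut).** Algorithm 1 returns $M(T)$. The cut along $T$ takes time $O\big(\sum_{x\in M(T)}\deg x\big)$.

**Running Example.** For $T=(b,d,c)$ and $W=V$ we have $Z=\{d\}$. Scanning $d$ marks $e$ and $f$, which are not adjacent to the guard $c$. The vertex $a$ is adjacent to all guards and stays unmarked. Thus $M(T)=\{d,e,f\}$.

A bad sequence of cuts may scan the same vertex many times. A random order prevents this.

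**Lemma 3 (Many cuts).** Take a list of $N\ge 1$ v-structures, possibly with repetitions. Go through it in uniformly random order, cutting along each entry that is still internal. The expected time is $O(N+m\log(N+1))$.

#### 4.2.2 Finding v-structures

It remains to find internal v-structures, that is, non-adjacent pairs among the parents of a vertex. Checking all pairs would take cubic time in total. With a perfect order, one can do much better.

**Lemma 4 (Sampling a non-adjacent pair).** Let $P$ be a set of $k$ vertices of a graph, listed according to a perfect order. In expected time $O(k\log(k+1))$, one can either certify that $P$ is a clique or return a uniformly random non-adjacent pair of $P$.

The skeleton of $G$ need not have a perfect order. We therefore obtain such orders on small subsets from which the internal v-structures have already been removed, and use them to treat subsets about twice as large.

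Let $L=\lceil\log_2 n\rceil$, and label the vertices by a uniformly random injection $V\to\{0,1\}^L$.

**Definition 4 (Window).** Let $1\le\ell\le L$. Each unordered pair of distinct strings $\alpha,\beta\in\{0,1\}^\ell$ defines an *$\ell$-window*, the set of vertices whose label starts with $\alpha$ or $\beta$. For $\ell<L$, its six *subwindows* are the $(\ell+1)$-windows defined by two of the strings $\alpha0,\alpha1,\beta0,\beta1$. A partition is *$\ell$-clean* if no $\ell$-window contains an internal v-structure.

Windows defined by different pairs of strings are counted separately. Every partition is $L$-clean, since an $L$-window has at most two vertices. The only $1$-window is $V$, so Proposition 1 applies to any compatible $1$-clean partition.

There may be quadratically many windows, but together they contain few edges.

**Lemma 5 (Size of the windows).** Let $m_\ell$ be the number of pairs formed by an edge and an $\ell$-window containing both its ends. Then $m\le m_\ell\le 2^\ell m$ and $\mathbb E[m_\ell]\le 2m$.

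#### 4.2.3 The algorithm

Stage $\ell$ turns an $(\ell+1)$-clean partition into an $\ell$-clean one. A *task* of this stage is a triple $\tau=(X,Y,d)$, where $X$ is an $\ell$-window, $Y$ is one of its subwindows, and $d\in X$ has a parent in $Y$. We set
$$P_\tau=\{b\in \mathrm{Pa}(d)\cap Y : b \text{ lies in the current part of } d\}.$$

> **Algorithm 2: Extension of an extendable PDAG**
>
> 1. Draw the labels and start from the partition $(V)$.
> 2. For $\ell=L-1,\dots,1$:
>    1. For each $(\ell+1)$-window $Y$, find a perfect order of the graph $H_Y$ formed on $Y$ by the internal edges. Sort each set $P_\tau$ by the order of its subwindow.
>    2. Repeat the following *round* until every $P_\tau$ is a clique. Each task $\tau=(X,Y,d)$ for which $P_\tau$ is not a clique independently draws a non-adjacent pair $\{b,c\}\subseteq P_\tau$ by Lemma 4 and proposes $(b,d,c)$. Process the proposals by Lemma 3.
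> 3. Return the extension given by Proposition 1.

**Theorem 1.** On every extendable PDAG, Algorithm 2 returns an extension in expected time $O(n+m\log^3 n)$.

*Proof Sketch.* Any two vertices of an $\ell$-window lie in a common subwindow. Hence the partition is $\ell$-clean exactly when all $P_\tau$ are cliques. After a cut along $(b,d,c)$, the part of $d$ contains only vertices that come after $b$ and $c$ in $D$. A uniform choice of $\{b,c\}$ therefore halves the number of non-adjacent pairs in $P_\tau$, in expectation. Each of the $O(\log n)$ stages thus has $O(\log n)$ expected rounds, and each round costs $O(m_\ell\log n)$ in expectation. ∎

The output is always correct, and only the running time is random. Applying (F2) to the output gives the following.

**Corollary 1.** The CPDAG of the extensions of an extendable PDAG can be computed in expected time $O(n+m\log^3 n)$. In particular, this bound holds for recovering the CPDAG of a DAG from its skeleton and the arcs of its v-structures.

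## 5 Extendability and Maximal Orientation

We now match Problems 2 and 3 with two standard problems, by reductions in both directions. The proofs are in Appendix B.

### 5.1 Without a Guarantee of Extendability

**Theorem 2.**

1. Extendability reduces in time $O(n^2+m\log^3 n)$ to one triangle detection on $3n$ vertices. The reduction never accepts a non-extendable PDAG, and accepts an extendable one with probability at least $1/2$.
2. Triangle detection on $n$ vertices reduces in time $O(n^2)$ to extendability on $3n+1$ vertices.
3. One can decide extendability, and find an extension when there is one, deterministically in time $O\big(n+\min\{n^\omega,\ m^{2\omega/(\omega+1)}\}\big)$.

The hardness in item 2 is due to Wienöbst et al. (2021); we include a short proof for completeness. Items 1 and 2 show that, as functions of $n$, the two problems have the same randomized complexity up to logarithmic factors.

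### 5.2 With Background Knowledge

Suppose that an extension $D$ of $G$ has been computed, together with a topological order. Let $U$ be the graph formed by the undirected edges of its CPDAG, and let $K$ be the set of arcs of $G$ that lie on edges of $U$.

Call an orientation of $U$ *admissible* if it is acyclic, has no v-structure and contains $K$. By (F3), the extensions of $G$ correspond exactly to the admissible orientations. It remains to find the *forced* arcs, those common to all admissible orientations.

Let $P(v)$ be the set of parents of $v$ in the orientation that $D$ induces on $U$. If $P(v)\neq\emptyset$, let $p(v)$ be its last element. The map $p$ defines a rooted forest, and we write $u\prec v$ if $u$ is a proper ancestor of $v$ in it. For $a\in P(v)$, the arc $a\to v$ *spans* the vertices $w$ with $a\prec w\preceq v$. For a non-root $w$, put
$$\mathrm{Lost}(w)=P(p(w))\setminus P(w).$$

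**Definition 5 (Locked vertex).** Proceeding in topological order, declare a non-root $w$ *locked* if some $d\in\mathrm{Lost}(w)$ satisfies one of the following:

- (i) $K$ contains an arc from $d$ to a vertex of $P(w)$;
- (ii) the arc $d\to p(w)$ spans a locked vertex.

**Lemma 6 (Characterization of forced arcs).** Let $a\in P(v)$. The arc $a\to v$ is forced if and only if it spans a locked vertex or $K$ contains a directed path from $a$ to $v$.

**Running Example.** The edges of $U$ form the path $b-a-c$. Suppose we also learn that $b\to a$. Then $P(a)=\{b\}$, $P(c)=\{a\}$ and $\mathrm{Lost}(c)=\{b\}$. So $c$ is locked and $a\to c$ is forced.

**Theorem 3.** Maximal orientation reduces, in expected time $O(n^2+m\log^3 n)$, to one Boolean product of $n\times n$ matrices and one transitive closure of an $n$-vertex DAG. It can also be solved deterministically in time $O(n^\omega)$. Conversely, the transitive closure of an $n$-vertex DAG reduces in time $O(n^2)$ to maximal orientation on $n$ vertices.

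Transitive closure and Boolean matrix multiplication are equivalent (Fischer and Meyer, 1971). Maximal orientation therefore has the same randomized time exponent as Boolean matrix multiplication. By Corollary 1, any cost beyond near-linear time is due to the background knowledge.

## 6 Conclusion

An extension of an extendable PDAG can be found in near-linear time. Certifying that one exists is as hard as detecting a triangle, and listing all consequences of background knowledge is as hard as multiplying Boolean matrices. In terms of $n$, neither is substantially harder. Our algorithm is randomized and loses a factor $\log^3 n$. Whether Problem 1 has a deterministic $O(n+m)$ algorithm remains open.

---

# Supplementary Material

## A Proofs of Section 4

### A.1 Proof of Lemma 1

**Item 1.** Following Dor and Tarsi (1992), call $v$ a *potential sink* if it has no child and each of its siblings is adjacent to all its other neighbors.

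By (C), a sink of an extension is a potential sink. Conversely, if $v$ is a potential sink, any extension of $G-v$ becomes an extension of $G$ once all edges at $v$ are directed toward $v$. Extendability also passes to induced subgraphs. Hence deleting potential sinks in any order empties $G$ exactly when $G$ is extendable, and it then yields an extension.

Let $v$ have no child, $s$ siblings and $q$ parents in the current graph. In a triangle containing $v$, only $v$ can be the head of two arcs. The triangle is therefore free exactly when it contains a sibling of $v$. There are $\binom s2+sq$ pairs of neighbors that include a sibling, so $v$ is a potential sink if and only if
$$\sigma(v)=\binom s2+sq .$$

In that case, each sibling of $v$ shares exactly $s+q-1$ free triangles with $v$, and each parent shares exactly $s$. Deleting $v$ thus changes the counters of each neighbor by a known amount. We keep the potential sinks in a queue and retest only the neighbors of the deleted vertex. A potential sink remains one when other vertices are deleted. The total time is $O(n+m)$.

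**Item 2.** An extension has no v-structure, so (F1) gives a perfect order of the skeleton. Let $e(v)$ be the number of earlier neighbors of $v$. Counting triangles by their last vertex, the number containing $v$ is
$$t(v)=\binom{e(v)}2+\sum_{w\text{ a later neighbor of }v}\big(e(w)-1\big).$$
A triangle that is not free has exactly one vertex that is the head of two arcs. Since all parent sets are cliques,
$$\sigma(v)=t(v)-\binom{|\mathrm{Pa}(v)|}2-\sum_{w\in\mathrm{Ch}(v)}\big(|\mathrm{Pa}(w)|-1\big).$$
These values take linear time to compute, and item 1 applies. ∎

### A.2 Proof of Proposition 1

Let $\mathrm{Up}(x)$ be the set of neighbors of $x$ in earlier parts. They are all parents of $x$ in $D$. If $u-v$ is internal and $u\to v$ in $D$, then (C) gives $\mathrm{Up}(v)\subseteq\mathrm{Up}(u)$. For an internal undirected edge, therefore, either the two sets are equal, or their sizes differ and reveal the direction of the edge in $D$.

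We build an orientation $D'$ in three steps.

1. Direct the edges between parts toward the later part.
2. Direct each internal edge $u-v$ with $|\mathrm{Up}(u)|>|\mathrm{Up}(v)|$ as $u\to v$.
3. Extend the resulting PDAG on each part by Lemma 1(2).

Step 3 is valid because all arcs so far belong to $D$, and $D$ has no v-structure inside a part. The construction takes linear time. The result is acyclic, contains the arcs of $G$, and satisfies
$$u-v\text{ internal and }u\to v\text{ in }D'\quad\Longrightarrow\quad \mathrm{Up}(v)\subseteq\mathrm{Up}(u).\tag{1}$$

To check (C), let $u-v$ in $G$ and $u\to v\leftarrow a$ in $D'$, with $a\neq u$. Let $W$ be the part of $v$. There are four cases.

- If $u,a\in W$, they are adjacent because $D'[W]$ has no v-structure.
- If $u\in W$ and $a\notin W$, then $a\in\mathrm{Up}(v)\subseteq\mathrm{Up}(u)$ by (1).
- If $u\notin W$ and $a\to v$ in $D$, then $u\to v\leftarrow a$ in $D$, and (C) for $D$ applies.
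- If $u\notin W$ and $v\to a$ in $D$, then $D$ and $D'$ disagree on the edge between $a$ and $v$. This edge is thus internal and undirected in $G$. By (1), $u\in\mathrm{Up}(v)\subseteq\mathrm{Up}(a)$.

In every case $u$ and $a$ are adjacent. ∎

### A.3 Proof of Lemma 2

**Every marked vertex lies in $M(T)$.** We show, along the order of marking, that the guards of a vertex are among its parents in $D$. This is clear on $Z$.

Suppose $y$ is marked from $x$. If $x\to y$ in $G$, there is nothing to prove. Otherwise $x-y$, and $y$ is non-adjacent to a guard $g$ of $x$. We have $y\neq g$, since a guard of $x$ is either already marked or a parent of $x$ in $G$. As $g\to x$ in $D$, condition (C) excludes $y\to x$. Thus $x\to y$ in $D$. It follows that all marked vertices descend from $Z$ in $D[W]$.

**Every vertex of $M(T)$ is marked.** It suffices to prove the following claim: if $x$ is marked and its neighbor $y\in W$ is never marked, then $y\to x$ in $D$.

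We use induction on the time at which $x$ is marked. The arc $x\to y$ is not in $G$, as $y$ would be marked. If $y\to x$ is in $G$, we are done. So assume $x-y$. Then $y$ is adjacent to every guard of $x$.

- Suppose $x\in Z$, so that $y$ is adjacent to $b$ and $c$. The triple $(b,y,c)$ is not a v-structure of $G$, since otherwise $y\in Z$. It is therefore not a v-structure of $D$, and $D$ contains $y\to b$ or $y\to c$. Both $b$ and $c$ are parents of $x$, so acyclicity gives $y\to x$.
- Suppose $x\notin Z$. Its guard $g$ was marked earlier, so $y\to g$ in $D$ by induction. With $g\to x$, acyclicity gives $y\to x$.

**Running time.** Both searches read only the adjacency lists of vertices in $M(T)$, and spend constant time per entry. We store a part identifier at each vertex and keep the identifiers in a linked list. The cut gives $M(T)$ a new identifier and inserts it right after that of $W$. ∎

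### A.4 Proof of Lemma 3

Define the *rank* of a v-structure $(b,d,c)$ as the position of the later of $b$ and $c$ in the fixed topological order of $D$. For $T=(b,d,c)$, every vertex of $M(T)$ is a proper descendant of both $b$ and $c$. Hence
$$\text{every v-structure contained in }M(T)\text{ has strictly larger rank than }T.\tag{2}$$

Fix a vertex $x$. Say that an unprocessed entry $T$ *threatens* $x$ if $T$ is internal and $x\in M(T)$ in the current partition. As parts shrink, an entry that is not internal never becomes internal. For an entry that stays internal, the sets $Z$ and $M(T)$ can only shrink. So the set of entries threatening $x$ never grows.

Let $h_a=1+\frac12+\dots+\frac1a$, with $h_0=0$. We claim that if $a$ entries threaten $x$, the expected number of future cuts with $x\in M(T)$ is at most $h_a$. We use induction on the number of unprocessed entries. The next entry is uniform among them.

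- If it does not threaten $x$, it contributes nothing and at most $a$ threats remain. The conditional expectation is at most $h_a$.
- If it threatens $x$, it is uniform among the $a$ threats. List these by non-increasing rank, and suppose that it is the $j$th. The new part of $x$ is $M(T)$, so by (2) at most $j-1$ threats remain. The conditional expectation is at most
$$1+\frac1a\sum_{j=1}^a h_{j-1}=h_a.$$

This proves the claim. By Lemma 2, the expected cost of all cuts is $O(h_N\sum_x\deg x)=O(m\log(N+1))$. Shuffling the list and testing its entries costs $O(N)$. ∎

### A.5 Proof of Lemma 4

Write $P=(p_1,\dots,p_k)$. Since the order is perfect, the prefix $\{p_1,\dots,p_i\}$ is a clique exactly when $p_i$ is adjacent to all of $p_1,\dots,p_{i-1}$. A prefix can thus be tested in time $O(k)$.

If $P$ is not a clique, find by binary search the least $j$ such that the prefix of length $j$ is not a clique. Every non-adjacent pair has its larger index in $\{j,\dots,k\}$. Moreover, every $p_i$ with $i\ge j$ has an earlier non-neighbor in $P$. So there are at least $k-j+1$ non-adjacent pairs.

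Draw $(i,i')$ uniformly from $\{j,\dots,k\}\times\{1,\dots,k\}$, and repeat until $i'<i$ and $p_i,p_{i'}$ are non-adjacent. Each non-adjacent pair corresponds to exactly one accepted outcome, so the result is uniform. A trial succeeds with probability at least $1/k$, so the expected number of trials is at most $k$. ∎

### A.6 Proof of Lemma 5

An edge lies in exactly one $\ell$-window if the labels of its ends have different prefixes of length $\ell$. Otherwise it lies in $2^\ell-1$ windows. The second case has probability
$$\frac{2^{L-\ell}-1}{2^L-1}\le 2^{-\ell}.$$
Summing over the edges gives the stated bounds. ∎

### A.7 Proof of Theorem 1

Fix the labels. Suppose that stage $\ell$ starts with a compatible $(\ell+1)$-clean partition, as is the case for $\ell=L-1$.

**The perfect orders exist.** Let $Y$ be an $(\ell+1)$-window. Suppose $D$ directs two edges of $H_Y$ as $b\to d\leftarrow c$. The three vertices lie in $Y$ and in one part, so cleanness makes $b$ and $c$ adjacent. The edge between them is internal and hence belongs to $H_Y$. Thus $D$ orients $H_Y$ without v-structures, and (F1) applies.

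Throughout the stage, each $P_\tau$ lies inside one part of the partition with which the stage began. It therefore induces the same graph in $H_Y$ as in the skeleton of $G$. So Lemma 4 applies to $P_\tau$ in every round, with the order computed at the start of the stage.

**Preparing the stage.** We list the edge–window pairs of levels $\ell$ and $\ell+1$ directly from the labels, and group them by sorting. Windows without edges are never generated. Isolated vertices of $H_Y$ are implicitly placed first, in label order, so (F1) is run only on the non-isolated vertices.

A vertex of an $\ell$-window $X$ lies in three of its subwindows. Each arc $b\to d$ inside $X$ therefore contributes $b$ to at most three sets $P_\tau$. Both the number of tasks and $\sum_\tau|P_\tau|$ are at most $3m_\ell$. Building the orders and the sorted sets takes time $O((m_\ell+m_{\ell+1})\log n)$.

**The stage is correct.** Let $\Phi_\tau$ be the number of non-adjacent pairs in $P_\tau$. For $\tau=(X,Y,d)$, each such pair $\{b,c\}$ gives an internal v-structure $(b,d,c)$ in $X$. Conversely, every internal v-structure in an $\ell$-window arises in this way, since its two parents lie in a common subwindow. The stage thus ends exactly when the partition is $\ell$-clean. Cuts preserve compatibility.

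**A round halves each $\Phi_\tau$ in expectation.** Fix a task $\tau$, and let $\Phi>0$ be the value of $\Phi_\tau$ at the start of a round. Condition on the state at that time, on the draws of all other tasks, and on the order in which the tasks' proposals are processed.

The partition at the turn of $\tau$ is then determined, while the draw of $\tau$ is still uniform among its $\Phi$ pairs. Let $\Phi'\le\Phi$ be the number of pairs left at that turn. List them by non-increasing rank of their v-structures.

If the draw is not among these pairs, no cut is made and $\Phi'$ pairs remain. If it is the $j$th, the cut is made and the part of $d$ becomes $M(T)$. By (2), at most $j-1$ pairs then remain. Later cuts cannot increase $\Phi_\tau$. Its expected value at the end of the round is therefore at most
$$\frac{\Phi-\Phi'}{\Phi}\,\Phi'+\frac1\Phi\sum_{j=1}^{\Phi'}(j-1)\;\le\;\Phi'-\frac{\Phi'^2}{2\Phi}\;=\;\frac\Phi2-\frac{(\Phi-\Phi')^2}{2\Phi}\;\le\;\frac\Phi2 .$$

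**Total time.** Since $\ell\le L-1$, we have $2^\ell<n$. At the start of the stage, therefore,
$$\sum_\tau\Phi_\tau\le 3n\,m_\ell\le 2n^4.$$
By Markov's inequality, this sum is still positive after $r$ rounds with probability at most $2n^4\,2^{-r}$. The expected number of rounds is thus $O(\log n)$.

In a round, updating the sorted sets $P_\tau$ by filtering costs $O(m_\ell)$. Given any history, the draws have expected cost $O(m_\ell\log n)$ by Lemma 4. Processing the proposals has expected cost $O(m_\ell+m\log n)$ by Lemma 3. Given the labels, stage $\ell$ therefore has expected cost
$$O(m_\ell\log^2 n+m_{\ell+1}\log n).$$
Averaging over the labels with Lemma 5 and summing over the $L-1$ stages gives $O(m\log^3 n)$. The final partition is compatible and $1$-clean, so Proposition 1 completes the proof. ∎

## B Proofs of Section 5

### B.1 Proof of Theorem 2

**Item 1.** Run Algorithm 2 for twice the expected-time bound of Theorem 1. Reject if it does not finish, if a step cannot be carried out, or if its output $D'$ is not an acyclic orientation containing the arcs of $G$.

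Otherwise build a tripartite graph on three copies $V_1,V_2,V_3$ of $V$, with the following edges:

- $u_1v_2$ when $u-v$ in $G$ and $u\to v$ in $D'$;
- $w_3v_2$ when $w\to v$ in $D'$;
- $u_1w_3$ when $u$ and $w$ are distinct and non-adjacent.

Its triangles are exactly the violations of (C). Accept if there is none. Acceptance certifies that $D'$ is an extension. If $G$ is extendable, Markov's inequality gives acceptance with probability at least $1/2$.

**Item 2.** Let $\Gamma$ be a graph on $\{1,\dots,n\}$. Take vertices $x_i,y_i,z_i$ for $1\le i\le n$, and one more vertex $g$. Add:

- the arcs $x_i\to g$, $z_i\to g$ and $g\to y_i$ for all $i$, and $z_i\to z_j$ for $i<j$;
- the arc $x_i\to z_j$ whenever $ij$ is not an edge of $\Gamma$, including when $i=j$;
- the arc $x_i\to y_k$ whenever $ik$ is an edge of $\Gamma$;
- the undirected edge $z_j-y_k$ whenever $jk$ is an edge of $\Gamma$.

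Because of the paths $z_j\to g\to y_k$, there is exactly one acyclic orientation, and it directs every undirected edge toward $y_k$. It violates (C) exactly when some $y_k$ has non-adjacent parents $z_j$ and $x_i$. This happens exactly when $\{i,j,k\}$ is a triangle of $\Gamma$.

**Item 3.** By Lemma 1(1), it suffices to compute $\sigma$. Let $S$ be the adjacency matrix of the skeleton, and let $A$ be the $0/1$ matrix with $A_{uv}=1$ when $u\to v$. From the triangles at $v$, we subtract those whose two arcs meet at $v$ and those whose two arcs meet at a child of $v$:
$$\sigma(v)=\tfrac12(S^3)_{vv}-\tfrac12(A^{\mathsf T}SA)_{vv}-(AA^{\mathsf T}S)_{vv}.$$
This takes time $O(n^\omega)$.

For the bound in $m$, we use the degree split of Alon et al. (1997). Let $\Delta=m^{(\omega-1)/(\omega+1)}$, and call a vertex *light* if its degree is at most $\Delta$. For each vertex $u$, flag its neighbors and scan the adjacency lists of its light neighbors. This lists all triangles containing a light vertex in time $O(m\Delta)$. We count each of them once, at its least light vertex and with the other two vertices in increasing order.

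The remaining triangles lie on at most $2m/\Delta$ vertices, and we apply the matrix formula to that induced subgraph. The total time is
$$O\big(m\Delta+(m/\Delta)^\omega\big)=O\big(m^{2\omega/(\omega+1)}\big).\qquad\blacksquare$$

### B.2 Proof of Lemma 6

In this proof, adjacency refers to $U$. Each $P(v)$ is a clique, so $P(v)\subseteq P(p(v))\cup\{p(v)\}$ for every non-root $v$. Iterating gives
$$a\in P(v)\quad\Longrightarrow\quad a\prec v,\ \text{ and } a\in P(w)\text{ whenever }a\prec w\preceq v.\tag{3}$$

We also have, for every $d\in\mathrm{Lost}(w)$:
$$d\text{ is adjacent to all of }P(w)\text{ and to no vertex }x\succeq w.\tag{4}$$
Indeed, $d$ and $P(w)$ lie in the clique $P(p(w))\cup\{p(w)\}$. If $d$ were adjacent to some $x\succeq w$, then $d\in P(x)$, and (3) would give $d\in P(w)$.

Let $F$ be the set of arcs satisfying the condition of the lemma.

**The arcs of $F$ are forced.** An arc that joins the ends of a directed path of $K$ is forced by acyclicity. For the others, we show by induction along the topological order that every arc spanning a locked vertex $w$ is forced.

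There is a forced arc $d\to c$ with $d\in\mathrm{Lost}(w)$ and $c\in P(w)$. In case (i) of Definition 5 it is an arc of $K$. In case (ii) it is $d\to p(w)$, which spans an earlier locked vertex.

Fix an admissible orientation $D^*$. Suppose that $x$ is a descendant of $d$ in $D^*$, and that $y\ne d$ is adjacent to $x$ but not to $d$. Then $y$ is also a descendant of $d$. To see this, take a directed path $d=u_0\to\dots\to u_k=x$, and assume that $y$ is not on it. Let $i\geq1$ be the least index such that $u_i$ is adjacent to $y$. The arc $y\to u_i$ would form a v-structure with $u_{i-1}\to u_i$, so $u_i\to y$.

By (4), this observation applies first to the edge between $c$ and $w$, and then along the forest edges below $w$. Every $v\succeq w$ is thus a descendant of $d$ in $D^*$.

Now let $a\to v$ span $w$. By (3) and (4), $d$ is adjacent to $a$ and not to $v$. If $D^*$ contained $v\to a$, acyclicity would give $d\to a$, and $(d,a,v)$ would be a v-structure. Hence $a\to v$ is forced.

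**An intermediate claim.** Let $d\in P(c)$, $c\in P(v)$ and $d\notin P(v)$. Let $w$ be the first vertex with $c\prec w\preceq v$ and $d\notin P(w)$. Then $d\in\mathrm{Lost}(w)$, and $c\in P(w)$ by (3). We claim:
$$\text{if } d\to c \text{ belongs to } F,\text{ then } w\text{ is locked.}\tag{5}$$

If $d\to c$ spans a locked vertex, then so does $d\to p(w)$, because $c\preceq p(w)$. Condition (ii) applies.

Otherwise $K$ contains a directed path from $d\notin P(w)$ to $c\in P(w)$. Some arc $d'\to c'$ of this path has $d'\notin P(w)$ and $c'\in P(w)$. Let $w'$ be the first vertex with $c'\prec w'\preceq w$ and $d'\notin P(w')$. As above, $d'\in\mathrm{Lost}(w')$ and $c'\in P(w')$, so $w'$ is locked by (i). If $w'=w$, we are done. If not, then $d\preceq d'\prec w'\preceq p(w)$. So $d\to p(w)$ spans $w'$, and (ii) applies. This proves (5).

**Every forced arc belongs to $F$.** We use the theorem of Meek (1995). It states that the following rules are sound, and that applying them repeatedly from $K$ produces every forced arc. An undirected edge $a-v$ becomes $a\to v$ when:

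- **R1:** $d\to a$, with $d$ and $v$ non-adjacent;
- **R2:** $a\to c\to v$;
- **R3:** $a-c\to v$ and $a-d\to v$, with $c$ and $d$ distinct and non-adjacent;
- **R4:** $d\to c\to v$, with $a$ adjacent to $c$ and $d$, and with $d$ and $v$ non-adjacent.

Since $K\subseteq F$, it suffices to show that a rule whose premise arcs lie in $F$ has its conclusion in $F$. The premise arcs are forced, so by soundness the conclusion is an arc of $D$. Thus $a\in P(v)$.

- For R1, apply (5) with $c=a$. It gives a locked $w$ with $a\prec w\preceq v$.
- For R2, if one of the two premise arcs spans a locked vertex, so does $a\to v$. Otherwise we concatenate two paths of $K$.
- R3 never applies, because its premise arcs form a v-structure.
- For R4, (5) gives a locked $w\preceq v$ with $d\in\mathrm{Lost}(w)$. Both $a$ and $w$ lie on the forest path from a root to $v$. Since $a$ is adjacent to $d$, (4) excludes $a\succeq w$. So $a\prec w\preceq v$.

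In each case $a\to v$ belongs to $F$. ∎

### B.3 Proof of Theorem 3

**Upper bounds.** Compute $D$ by Theorem 1, and $U$ and $K$ by (F2). Let $B$ be the Boolean matrix with $B_{wd}=1$ when $d\in\mathrm{Lost}(w)$, and view $K$ as a Boolean matrix. Condition (i) of Definition 5 holds at $w$ exactly when $(BK)_{wc}=1$ for some $c\in P(w)$.

Process the vertices in topological order. For each $v$, record the last locked vertex $\theta(v)\preceq v$, if there is one. An arc $a\to v$ spans a locked vertex exactly when $\theta(v)$ exists and comes after $a$. Condition (ii) at $w$ can thus be tested from $\theta(p(w))$ in time $O(n)$. We then set $\theta(w)=w$ if $w$ is locked, and $\theta(w)=\theta(p(w))$ otherwise.

Given the transitive closure of $K$, Lemma 6 now classifies each edge of $U$ in constant time. The answer consists of the forced arcs and the arcs of the CPDAG. Apart from computing $D$, the product and the closure, the time spent is $O(n^2)$.

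For the deterministic bound, compute $D$ by Theorem 2(3) and use an adjacency matrix for edge lookups. The product and the closure both take time $O(n^\omega)$.

**Lower bound.** Given a DAG, join each non-adjacent pair by an undirected edge. The skeleton is complete, so no orientation has a v-structure. The extensions are therefore the total orders that extend the reachability order of the DAG. A partial order is the intersection of its linear extensions, so the arcs common to all extensions form exactly the transitive closure. ∎
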